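\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{remark}
\newtheorem{theo}{\bf Theorem}
\newtheorem{defi}{\bf Definition}
\newtheorem{lem}{\bf Lemma}
\newtheorem{cor}{\bf Corollary}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Arb}{\mathscr{A}}
\newcommand{\stree}{\mathscr{T}}
\newcommand{\Ope}{\mathscr{O}}
\newcommand{\Sc}{\mathscr{F}}
\newcommand{\Ba}{\mathcal{B}\mathrm{ar}}
\newcommand{\Bao}{\mathscr{B}\mathrm{ar}}
\newcommand{\coop}{\textrm{!`}}

\begin{document}
\title{Branches of rooted trees and Koszul duality for the operad of
enriched trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'endez proved that the operad $\Arb_M$ of rooted trees enriched with
a quadratic monoid $M$ is Koszul exactly when $M$ is. He computed the
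bar construction of a second operad, that of small trees, and then
applied duality theorems. We give a direct proof. An elementary
property of the branches of a rooted tree shows that the bar
construction of $\Arb_M$ is a sum, over rooted trees, of tensor
products with one factor for each vertex. The factor at the root is
the bar construction of $M$, and the factor at any other vertex that
has a son is contractible. The same computation gives M\'endez's
formula for small trees. The proof uses neither duality theorems nor
Gr\"obner bases, and it works over every field.
\end{abstract}

\section{Introduction}

This note returns to a theorem of M\'endez \cite{Mendez} that ties
together two ways of inverting a species. Let $M$ be a species in the
sense of Joyal \cite{Joyal}, with a single structure on the empty set.
An $M$-enriched tree is a rooted tree with an $M$-structure on the set
of sons of each vertex. The species $\Arb_M$ of these trees satisfies
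$\Arb_M=XM(\Arb_M)$, so the substitutional inverse of its generating
function is
\begin{equation}\label{series}
\Arb_M(x)^{\langle -1\rangle}=x\,M(x)^{-1}.
\end{equation}

When $M$ is a monoid for the product of species, $\Arb_M$ is an operad
\cite{MY,Mendez}, and both inverses in (\ref{series}) are Euler
characteristics of bar constructions. For ordinary rooted trees,
Chapoton and Livernet \cite{CL} showed that this operad is Koszul, by
proving that its posets are Cohen--Macaulay and applying Vallette's
criterion \cite{Vallette}. M\'endez treated all quadratic monoids. His
main theorem (\cite{Mendez}, Theorem 8) concerns the operad
$\stree_M=XM$ of small trees. It identifies the free operad on $XM$
with $\Arb_{\LL(M_+)}$, and the bar construction of $\stree_M$ with
$\Arb_{\Ba(M)}$. The proof cuts a Schr\"oder tree along a spine,
appeals to the implicit species theorem, and compares the
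differentials recursively. The equivalence between the Koszul
properties of $M$ and of $\Arb_M$ then takes three more ingredients:
Fresse's duality theorem for Koszul operads \cite{Fresse}, the duality
theorem for Koszul algebras, and the Schur correspondence, which
carries the latter over to species in characteristic zero. Later,
Dotsenko (\cite{Dotsenko}, Theorem 3.1) determined the bar homology of
the nonsymmetric analogues of both operads, using Gr\"obner bases and
inhomogeneous Koszul duality. Dotsenko and Foissy \cite{DF} gave a
presentation of $\Arb_M$ and showed that it is free when $M$ is free.

Here we compute the bar construction of $\Arb_M$ from its definition.
The pieces out of which a rooted tree can be composed are its
\emph{branches}, and two branches that hang from different vertices
are always nested or disjoint. The choices made at different vertices
are therefore independent, and the bar complex factors over the
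vertices (theorem \ref{main}). If the vertices other than the root are
enriched with an $M$-module, one statement covers both operads. The
trivial module gives M\'endez's main theorem (corollary \ref{small}).
The module $M$ gives
\begin{equation}
\Ho\Bao(\Arb_M)=X\cdot\Ho\Ba(M)
\end{equation}
for every monoid $M$, quadratic or not (corollary \ref{big}). This is
equation (\ref{series}) at the level of homology, and both directions
of the Koszul equivalence can be read from it (corollary
\ref{koszul}). Beyond the definitions, these proofs use only the
K\"unneth formula.

Several ingredients come from earlier work. Sorting a bar complex by
total composite is the idea behind the poset method of
\cite{MY,Vallette}. The two-level factorizations of a rooted tree,
with which lemma \ref{factor} begins, are described in \cite{CL},
section 6.2. For small trees, our chains of branches are the spines of
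\cite{Mendez}, and corollary \ref{big} is the symmetric counterpart of
one of Dotsenko's formulas. What we add is the factorization of the
whole bar complex of $\Arb_M$, which makes the passage through the
dual operad unnecessary.

\section{Species, monoids and modules}

Let $\KK$ be any field. A species is a functor from finite sets and
bijections to $\KK$-vector spaces, of arbitrary dimension. A species
\emph{of any kind} may instead take values in sets, graded vector
spaces or complexes; for sets, $\oplus$ and $\otimes$ mean disjoint
union and cartesian product. We keep the notation of \cite{Mendez},
and write natural isomorphisms as equalities. Thus
\[
(F\cdot G)[U]=\bigoplus_{U_1\uplus U_2=U}F[U_1]\otimes G[U_2],
\qquad F'[U]=F[U\uplus\{\star\}].
\]
The unit of the product is $1$, the singleton species is $X$, the
restriction of $F$ to nonempty sets is $F_+$, and
$\LL(F_+)=\sum_{k\geq0}F_+^k$. The homology of a species of complexes
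is denoted by $\Ho$.

Vector spaces may carry a parity. Products and actions are even, and
tensor factors are always permuted according to the Koszul sign rule.
For a finite set $S$, let $\Lambda[S]$ be the tensor product of the
odd lines $\KK s$, $s\in S$. The odd map $\KK s\to\KK$, $s\mapsto1$,
induces $\partial_s:\Lambda[S]\to\Lambda[S-\{s\}]$, that is,
\[
\partial_{s_i}(s_1\wedge\dots\wedge s_k)
=(-1)^{i-1}s_1\wedge\dots\wedge\widehat{s_i}\wedge\dots\wedge s_k .
\]

\subsection{Bar construction for monoids}

All our monoids for the product of species have the form $M=1+M_+$,
and all our left $M$-modules have the form $N=1+N_+$. Only two modules
are needed in the applications: $M$ itself, and the trivial module
$1$, on which $M_+$ acts by zero.

\begin{defi}{\em Bar complex of a module.} Let $\nu_i$ multiply the
factors in positions $i$ and $i+1$ of $M_+^k\cdot N$. Put
\begin{equation}\label{barM}
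\Ba(M,N)=\sum_{k\geq0}\Lambda[\{1,\dots,k\}]\otimes M_+^k\cdot N,
\qquad d=\sum_{i=1}^k\partial_i\otimes\nu_i ,
\end{equation}
and $\Ba(M)=\Ba(M,1)$. We call $k$ the \emph{length}. In $\Ba(M)$ the
term $i=k$ of $d$ is zero.
\end{defi}

The following lemma is the classical contraction of the bar
resolution.

\begin{lem}\label{contract}
If $V\neq\emptyset$, the complex $\Ba(M,M)[V]$ is contractible.
\end{lem}
\begin{proof}
Omit the factor $1\wedge\dots\wedge k$ from the notation. For
$x=m_1\otimes\dots\otimes m_k\otimes n$, put $h(x)=(-1)^kx\otimes1$ if
$n\in M_+$, and $h(x)=0$ if $n=1$. In the first case
$dh(x)=x+(-1)^kd(x)\otimes1=x-hd(x)$. In the second case $k\geq1$, and
$h$ kills every term of $d(x)$ but the last, which it sends to $x$.
Hence $dh+hd$ is the identity.
\end{proof}

\begin{defi}{\em Quadratic and Koszul monoids.} For $F=F_+$ and
$R\subseteq F^2$, the \emph{quadratic} monoid $M=\mathcal{M}(F,R)$ is
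the quotient of $\LL(F)$ by $\sum_{i,j}F^iRF^j$. It is graded by
\emph{weight}, the number of factors from $F$. The \emph{degree} of an
element of $\Ba(M)$ is its total weight minus its length. The homology
in degree zero is the dual comonoid $M^{\coop}$, and $M$ is
\emph{Koszul} if there is no other homology.
\end{defi}

The reader may take $M$ and $N$ to be even. The bar constructions of
\cite{Mendez} give each element the parity of its weight. The
differential (\ref{barM}) is the same for both choices, and everything
below applies to both.

\section{Koszul duality for operads}

\subsection{Schr\"oder trees and the bar construction}

We describe a Schr\"oder tree with leaves in $U\neq\emptyset$ by the
sets of leaves that descend from its internal vertices. It is thus a
family $S$ of subsets of $U$, each with at least two elements, any two
of them nested or disjoint, and with $U\in S$ if $|U|\geq2$. For
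$B\in S$, let $\pi_B$ be the partition of $B$ into its maximal proper
subsets that are singletons or members of $S$. Every singleton or
member of $S$, other than $U$, is a block of exactly one $\pi_B$. This
$B$ is the smallest member of $S$ that properly contains it, and we
call it its \emph{parent}. The free operad on a species $G$ is
\begin{equation}\label{free}
\Sc_G[U]=\bigoplus_S\ \bigotimes_{B\in S}G[\pi_B];
\end{equation}
it involves only the values of $G$ on sets with at least two elements.

\begin{defi}{\em Bar complex of an operad.} Let $\Ope$ be an operad
that agrees with $X$ on sets with fewer than two elements. For
$B\in S-\{U\}$, let $\eta_B$ insert the factor $\Ope[\pi_B]$ into the
input $B$ of the factor of its parent. This maps the summand $S$ of
$\Sc_\Ope[U]$ to the summand $S-\{B\}$. Put
\begin{equation}\label{barO}
\Bao(\Ope)[U]=\bigoplus_S\Lambda[S]\otimes\bigotimes_{B\in S}\Ope[\pi_B],
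\qquad d=\sum_{B\in S-\{U\}}\partial_B\otimes\eta_B .
\end{equation}
The \emph{length} of the summand $S$ is $|S|$.
\end{defi}

\begin{defi}{\em Quadratic and Koszul operads.} Let $R$ be a
subspecies of the part of $\Sc_G$ with $|S|=2$. The \emph{quadratic}
operad $\Ope=\mathcal{O}(G,R)$ is the quotient of $\Sc_G$ by the ideal
that $R$ generates. Weight counts the factors from $G$, and degree in
$\Bao(\Ope)$ is again weight minus length. The homology in degree zero
is the dual cooperad $\Ope^{\coop}$, and $\Ope$ is \emph{Koszul} if
there is no other homology \cite{Fresse,Mendez}.
\end{defi}

\subsection{Trees enriched with a monoid and a module}

Let $\Arb[U]$ be the set of rooted trees with vertex set $U$. We write
$r$ for the root of such a tree $t$, and $t^{-1}(u)$ for the
\emph{fiber} of $u$, its set of sons. Given a rooted tree $t_C$ on
each block $C$ of a partition $\pi$, and a rooted tree $t'$ on $\pi$,
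join the roots of $t_C$ and $t_D$ whenever $C$ and $D$ are adjacent in
$t'$. The result, rooted at the root of the root block, is their
\emph{composite}. This makes $\Arb$ a set operad.

For two species $M=1+M_+$ and $N=1+N_+$ of the same kind, put
\begin{equation}\label{enriched}
\Arb_{M,N}[U]=\bigoplus_{t\in\Arb[U]}M[t^{-1}(r)]\otimes
\bigotimes_{u\neq r}N[t^{-1}(u)].
\end{equation}
We call the factor at a vertex its \emph{label}. If $M$ is a monoid
and $N$ is a left $M$-module, then $\Arb_{M,N}$ is an operad. The
underlying trees are composed as above. The root of $t_C$ receives the
label $mx$, where $m$ is its label in $t_C$ and $x$ is the label of
$C$ in $t'$, and the other vertices keep their labels. Associativity
amounts to $(mm')x=m(m'x)$. The operads of enriched trees and of small
trees of \cite{Mendez} are
\[
\Arb_M=\Arb_{M,M},\qquad \stree_M=\Arb_{M,1}=XM .
\]
Here a tree is \emph{small} if only its root can have sons.

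\subsection{Branches and the main theorem}

\begin{defi}{\em Branches.} Let $u$ be a vertex of a rooted tree $t$,
and let $J\subseteq t^{-1}(u)$. The \emph{branch} $[u,J]$ is the set
consisting of $u$, the elements of $J$, and all the descendants of
elements of $J$. The vertex $u$ is its \emph{top}.
\end{defi}

Singletons are branches, and so is the whole vertex set. By
definition,
\begin{itemize}
\item[$(*)$] a branch contains the father and all the descendants of
each of its vertices other than the top.
\end{itemize}

\begin{lem}\label{nested}
Two branches with different tops are nested or disjoint.
\end{lem}
\begin{proof}
If they share a vertex, both tops lie on the path from it to the root.
The top that comes first on this path lies in the other branch, which
then contains all its descendants by $(*)$.
\end{proof}

\begin{lem}\label{factor}
Let $S$ be a Schr\"oder tree on $U$. Composition along $S$ is a
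bijection from the families $(t_B)\in\prod_{B\in S}\Arb[\pi_B]$ to the
trees $t\in\Arb[U]$ in which every member of $S$ is a branch. If
blocks are named by their tops, $t_B$ is the subtree of $t$ induced on
the tops of the blocks of $\pi_B$. In particular, a block $C\in\pi_B$
with top $u$ has fiber $t^{-1}(u)\cap(B-C)$ in $t_B$.
\end{lem}
\begin{proof}
Consider first one partition $\pi$ of $U$. Composition over $\pi$ adds
edges only between roots, so every block is a branch of the composite.
Conversely, if every block is a branch of $t$, then by $(*)$ each edge
between two blocks joins their tops. So $t$ is a composite over $\pi$
in exactly one way, namely of its restrictions to the blocks and of
the tree it induces on the tops. The branches of the restriction to a
block are the branches of $t$ contained in that block. Now take
$\pi=\pi_U$ and use induction on $|U|$.
\end{proof}

\begin{theo}\label{main}
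Let $M=1+M_+$ and $N=1+N_+$ be species of any one kind. Then
\begin{equation}\label{mainfree}
\Sc_{\Arb_{M,N}}=\Arb_{\LL(M_+),\,\LL(M_+)\cdot N}.
\end{equation}
If $M$ is a monoid and $N$ is a left $M$-module, there is an
isomorphism of species of complexes
\begin{equation}\label{mainbar}
\Bao(\Arb_{M,N})=\Arb_{\Ba(M),\,\Ba(M,N)}.
\end{equation}
Both isomorphisms only rearrange tensor factors. In particular they
preserve the length and, when there is a weight, the total weight of
the labels.
\end{theo}

\begin{proof}
\emph{The summands.} Expand $\Sc_{\Arb_{M,N}}[U]$ using (\ref{free})
and (\ref{enriched}). By lemma \ref{factor}, its summands are indexed
by a tree $t\in\Arb[U]$ and a Schr\"oder tree $S$ made of branches of
$t$. Members of $S$ with the same top meet, so they must be nested. By
lemma \ref{nested} there is no condition on members with different
tops. To choose $S$ is therefore to choose, independently for each
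vertex $u$, a chain
\[
\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_k\subseteq t^{-1}(u),
\qquad k=k(u)\geq0,
\]
with $J_k=t^{-1}(r)$ when $u=r$. Write $B_i^u=[u,J_i]$. The sets
$B_0^u$ are the singletons, and those with $i\geq1$ are the members of
$S$.

\emph{The labels.} Each $B_i^u\neq U$ carries one label, as a vertex
of the tree $t_B$ of its parent $B$. By $(*)$, a member of $S$ that
contains $u$ and has another top contains all the descendants of $u$.
Lemma \ref{factor} then gives two cases.
\begin{itemize}
\item If $i<k$, the parent is $B^u_{i+1}$, and $B_i^u$ is the root of
its tree. The label lies in $M[J_{i+1}-J_i]$.
\item If $i=k$ and $u\neq r$, the parent has another top, so $B_k^u$
is not the root of its tree. The label lies in $N[t^{-1}(u)-J_k]$.
\end{itemize}
The labels of $B^u_0,\dots,B^u_k$ together thus lie in
\[
M[J_1-J_0]\otimes\dots\otimes M[J_k-J_{k-1}]\otimes N[t^{-1}(u)-J_k],
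\]
without the last factor when $u=r$. The sum of these objects over all
chains is $(\LL(M_+)\cdot N)[t^{-1}(u)]$ for $u\neq r$, and
$\LL(M_+)[t^{-1}(r)]$ for the root. This proves (\ref{mainfree}). Send
also the odd line of $B^u_i$ in $\Lambda[S]$ to the odd line $i$ in
the copy of (\ref{barM}) at $u$. This identifies the two sides of
(\ref{mainbar}) as species. No choices were made, so both
identifications are natural in $U$.

\emph{The differential.} Let $B=B^u_i\in S-\{U\}$. The map $\eta_B$
leaves $t$ unchanged, because composition in $\Arb$ is associative,
and it removes $J_i$ from the chain at $u$. It multiplies the label of
$B^u_{i-1}$, the root of $t_B$, by the label of $B^u_i$, and changes
no other label. Hence $\partial_B\otimes\eta_B$ is the term
$\partial_i\otimes\nu_i$ of (\ref{barM}) acting on the factor at $u$.
The signs agree, since the two terms apply the same maps to the same
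tensor factors, and the factors were permuted by the sign rule. The
excluded set $U=B^r_k$ corresponds to the term $i=k$ of $\Ba(M)$,
which is zero. So $d$ is the differential of the tensor product over
the vertices of $t$.
\end{proof}

Taking $N=1$ we obtain M\'endez's main theorem, without the hypothesis
that $M$ is quadratic.

\begin{cor}\label{small}
For a species $M=1+M_+$ of any kind, $\Sc_{XM}=\Arb_{\LL(M_+)}$. For
every monoid $M$, $\Bao(\stree_M)=\Arb_{\Ba(M)}$ as species of
complexes.\qed
\end{cor}

\begin{cor}\label{big}
For every monoid $M$, the complex $\Bao(\Arb_M)$ is the direct sum of
$X\cdot\Ba(M)$ and an acyclic complex. Hence
$\Ho\Bao(\Arb_M)=X\cdot\Ho\Ba(M)$.
\end{cor}
\begin{proof}
Take $N=M$ in (\ref{mainbar}). The small trees contribute
$X\cdot\Ba(M)$. Any other tree has a vertex $u\neq r$ with nonempty
fiber. Its summand has the tensor factor $\Ba(M,M)[t^{-1}(u)]$, and is
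contractible by lemma \ref{contract}.
\end{proof}

The part of $\Sc_{XF}$ with $|S|=2$ is $XF^2+X^2FF'$, according to
whether one generator is inserted at the root or at a leaf of the
other.

\begin{cor}\label{koszul}
Let $M=\mathcal{M}(F,R)$ be a quadratic monoid. Then
\[
\Arb_M=\mathcal{O}(XF,XR),\qquad \stree_M=\mathcal{O}(XF,XR+X^2FF'),
\]
and, as species, $\Arb_M^{\coop}=\stree_{M^{\coop}}$ and
$\stree_M^{\coop}=\Arb_{M^{\coop}}$. Each of the following statements
implies the other two.
\begin{enumerate}
\item The monoid $M$ is Koszul.
\item The operad $\Arb_M$ is Koszul.
\item The operad $\stree_M$ is Koszul.
\end{enumerate}
\end{cor}
\begin{proof}
We first check the presentations. By corollary \ref{small},
$\Sc_{XF}=\Arb_{\LL(F)}$. By the description of $\eta_B$ above, the
operad morphism $\Sc_{XF}\to\Arb_M$ multiplies out the word at each
vertex. So it is onto, and its kernel is spanned by the trees whose
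label at some vertex $u$ lies in some $F^iRF^j$. Such a tree is a
composite in which $B^u_{i+1}$ and $B^u_{i+2}$ together carry an
element of $XR$. The kernel is therefore the ideal generated by $XR$.
The morphism onto $\stree_M$ kills, in addition, the trees that are
not small. These are the composites with $k(u)\geq1$ for some
$u\neq r$, that is, with a generator inserted at a leaf of another,
and they span the ideal generated by $X^2FF'$. In both operads the
weight is the total weight of the labels, so (\ref{mainbar}) preserves
the degree.

Corollary \ref{big}, and corollary \ref{small} with the K\"unneth
formula, now give degree-preserving isomorphisms
\[
\Ho\Bao(\Arb_M)=X\cdot\Ho\Ba(M),\qquad
\Ho\Bao(\stree_M)=\Arb_{\Ho\Ba(M)}.
\]
All degrees are nonnegative, so the parts of degree zero give the two
duals. If $\Ho\Ba(M)$ lies in degree zero, so do both right-hand
sides. The converses hold because each right-hand side has
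$X\cdot\Ho\Ba(M)$ as a direct summand.
\end{proof}

\begin{rem}
Corollary 7 of \cite{Mendez} adds that $\Arb_{M^!}$ is Koszul when $M$
is, where $F$ has finite-dimensional components and
$M^!=\mathcal{M}(F^*,R^\perp)$. This is corollary \ref{koszul} for
$M^!$, together with the classical fact, not used above, that $M$ and
$M^!$ are Koszul simultaneously. The usual lattice proof of that fact
applies to species over any field. By \cite{PP}, Chapter 1,
Proposition 7.2, and induction, finitely many subspaces $Y_i$ of a
vector space $W$ generate a distributive lattice if and only if, for
every subfamily, the complex
\[
W\to\bigoplus_iW/Y_i\to\bigoplus_{i<j}W/(Y_i+Y_j)\to\cdots
\]
is exact except at $W$. Take $W=F^n[U]$ and
$Y_i=(F^{i-1}RF^{n-i-1})[U]$. The complex of the whole family is the
weight $n$ part of $\Ba(M)[U]$, and that of a subfamily is the value
at $U$ of a product of weight components of $\Ba(M)$. So $M$ is Koszul
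exactly when all these lattices are distributive, and this condition
is unchanged on passing to annihilators.
\end{rem}

\begin{ex}
Let $U=\{a,b,c\}$, and let $t$ have root $a$. If $b$ and $c$ are both
sons of $a$, the branches with at least two elements are $\{a,b\}$,
$\{a,c\}$ and $U$. The summand of $t$ in $\Bao(\Arb_{M,N})[U]$ is
\[
(M[\{b\}]\otimes M[\{c\}])\oplus(M[\{c\}]\otimes M[\{b\}])
\longrightarrow M[\{b,c\}],
\]
which is $\Ba(M)[\{b,c\}]$. If $c$ is a son of $b$, these branches are
$\{b,c\}$ and $U$, and the summand is
\[
M[\{b\}]\otimes M[\{c\}]\longrightarrow M[\{b\}]\otimes N[\{c\}].
\]
For $N=M$ the map is an isomorphism, so the path contributes nothing
to $\Ho\Bao(\Arb_M)$. For $N=1$ the target is zero, so the path
survives in $\Ho\Bao(\stree_M)$.
\end{ex}

\end{document}
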